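# An index formula and strict density bounds for uniformly minimal and uniformly complete exponential systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzan proved that a $d$-approximately uniformly minimal exponential system in $L^2(S)$ satisfies $(1-d^2)D^+\le |S|$, and that a $d$-approximately uniformly complete one satisfies $D^-\ge(1-d^2)|S|$. We derive both inequalities from one asymptotic identity and then improve them. For $d>0$ the second inequality is always strict, and for bounded $S$ we obtain a gain of the optimal order. For $d=0$ both inequalities are strict for an explicit Cantor set and for a generic set $S$. For the Cantor set we determine the gap up to logarithmic factors. We also answer a question of Olevskii and Ulanovskii on growing norms.

## 1. Introduction

Throughout, $S\subset\mathbb R$ is measurable with $0<|S|<\infty$, and $e_x(s)=e^{2\pi ixs}$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$. Inner products of functions are taken in $L^2(S)$, and $\hat g(x)=\langle g,e_x\rangle$ is the Fourier transform of $g\in L^2(S)$.

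The set $\Lambda\subset\mathbb R$ is nonempty and satisfies
$$b:=\sup_u\#(\Lambda\cap[u,u+1))<\infty .$$
This holds for every uniformly discrete set. For a bounded interval $I$ we put $L=|I|$ and $N=\#(\Lambda\cap I)$. The Beurling densities $D^+(\Lambda)$ and $D^-(\Lambda)$ are the limits, as $L\to\infty$, of the largest and smallest values of $N/L$. For a finitely supported sequence $a$ on $\Lambda$, put $Ta=\sum a_\lambda e_\lambda$.

Let $0\le d<1$ and $M>0$. We call the system $E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$ in $L^2(S)$

- **$(d,M)$-minimal** if for each $\lambda\in\Lambda$ there is $g_\lambda\in L^2(S)$ with $\|g_\lambda\|_S\le M$ and $\|\hat g_\lambda-\delta_\lambda\|_{\ell^2(\Lambda)}\le d$;
- **$(d,M)$-complete** if $\inf_{\|a\|_2\le M}\|e_x-Ta\|_S\le d\sqrt{|S|}$ for each $x\in\mathbb R$.

With $M$ unspecified, these cover the $d$-approximately uniformly minimal and complete systems of [N]. For $d=0$ they are the *uniformly minimal* and *uniformly complete* systems.

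### Known results

Nitzan [N] proved, for uniformly discrete $\Lambda$, that
$$(d,M)\text{-minimal}\ \Longrightarrow\ (1-d^2)D^+(\Lambda)\le|S|,\tag{1}$$
$$(d,M)\text{-complete}\ \Longrightarrow\ D^-(\Lambda)\ge(1-d^2)|S|.\tag{2}$$
This extends Landau's theorems on Riesz sequences and frames [L]. Inequality (1) was known for compact $S$ by Olevskii and Ulanovskii [OU], who also showed that equality occurs for every $d$. It was known for $d=0$ by Nitzan and Olevskii [NO]. An example of Nitzan and Pai in [N] shows that (2) is sharp "up to the end point", leaving open whether equality can occur when $d>0$.

Strict inequalities are known for the smaller classes of Riesz sequences and frames. Kozma, Nitzan and Olevskii [KNO] constructed a set with no Riesz basis of exponentials. Wan [W] and Ortega-Cerdà [OC] showed that discs and triangles have none. Using [KNO], Enstad and van Velthoven [EV] showed that some sets have no exponential frame or Riesz sequence of the critical density $|S|$. Densities arbitrarily close to $|S|$ are always possible, by Bownik and van Velthoven [BV1, BV2]. The nonexistence results assume Riesz or frame bounds, which uniformly minimal and uniformly complete systems need not have [N, §3.2].

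### New results

For $t>0$ define the regularized interpolation and approximation errors
$$\mu_t(\lambda)=\inf_{g\in L^2(S)}\Big(\|\hat g-\delta_\lambda\|^2_{\ell^2(\Lambda)}+t\|g\|_S^2\Big),\qquad
\kappa_t(x)=\inf_a\Big(\|e_x-Ta\|_S^2+t\|a\|_2^2\Big).$$
Then $0\le\mu_t\le1$ and $0\le\kappa_t\le|S|$. Put $\mu_t(I)=\sum_{\lambda\in\Lambda\cap I}\mu_t(\lambda)$ and $\kappa_t(I)=\int_I\kappa_t$.

**Theorem 1 (index formula).** *For all $S$, $\Lambda$ and $t>0$,*
$$N-|S|L=\mu_t(I)-\kappa_t(I)+o(L)\qquad(L\to\infty).\tag{3}$$
*The bound for the error term depends only on $S,t,b$ and $L$.*

Nothing is assumed about $E(\Lambda)$, not even the Bessel property. By definition,
$$(d,M)\text{-minimal}\Rightarrow\mu_t\le d^2+tM^2,\qquad (d,M)\text{-complete}\Rightarrow\kappa_t\le d^2|S|+tM^2.\tag{4}$$
So (1) and (2) follow by dropping one nonnegative term in (3) and letting $t\to0$. The same argument shows that the errors and norms need only be controlled in mean square, along one sequence of intervals that realizes the density in question. The conclusions can also be strengthened.

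**Theorem 2 (the case $d>0$).** *Let $\Lambda$ be uniformly discrete and let $E(\Lambda)$ be $(d,M)$-complete in $L^2(S)$, with $0<d<1$. Then $D^-(\Lambda)>(1-d^2)|S|$. If $S$ lies in an interval of length $\ell$, then*
$$D^-(\Lambda)\ \ge\ \frac{(1-d^2)|S|}{1-d^2|S|/(10\ell)}.\tag{5}$$

This settles the end point of (2). The gain in (5) depends neither on $M$ nor on the separation of $\Lambda$, and it has the right order. Indeed, the Nitzan–Pai example is $\Lambda=\mathbb Z$ and $S=[0,1]\cup\bigcup_{j=1}^n[j,j+\alpha]$, with $0<\alpha<1$ and $d^2|S|=(n+1)\alpha$. It gives equality in (5) with $10\ell$ replaced by $n+1$, whereas $\ell=n+\alpha$. So $10$ cannot be replaced by $1$.

For $d=0$, equality holds in (1) and (2) when $S=[0,1]$ and $\Lambda=\mathbb Z$. Our main result is that for a generic set $S$ no $\Lambda$ gives equality. Let $p_i=\lceil(i+2)\log^2(i+2)\rceil$ and
$$K=\Big\{\sum_{i\ge1}\frac{x_i}{p_1\cdots p_i}:\ x_i\in\{1,\dots,p_i-1\}\Big\}\subset[0,1].$$
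This compact set has measure $\prod(1-1/p_i)>0$.

**Theorem 3 (a gap at the critical density).**

*(a) There is an absolute constant $c>0$ such that for $S=K$,*
$$\begin{aligned}(d,M)\text{-minimal}&\ \Longrightarrow\ (1-2d^2)D^+(\Lambda)\le|S|-\delta,\\
(d,M)\text{-complete}&\ \Longrightarrow\ D^-(\Lambda)\ge(1-2d^2)|S|+\delta,\end{aligned}\tag{6}$$
*where $\delta=c/(X\log^2X)$ and $X=2+bM^2$.*

*(b) Consider the complete metric space of sets of finite measure, modulo null sets, with distance $|S\triangle S'|$. For every $S$ in a dense $G_\delta$ subset, (6) holds with some $\delta=\delta(S,bM^2)>0$.*

*In particular, for all these sets every uniformly minimal system has $D^+(\Lambda)<|S|$, and every uniformly complete system has $D^-(\Lambda)>|S|$.*

Thus no exponential system on these sets is both uniformly minimal and uniformly complete. This contains the existence of the sets found in [KNO] and [EV], and our proof does not use those results. The gap for $K$ is, up to logarithms, as large as it can be.

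**Theorem 4 (size of the gap).**

*(a) For every $S$ and every $M>|S|^{-1/2}$ there is a $(0,M)$-minimal system with $D^+(\Lambda)\ge|S|-M^{-2}$.*

*(b) For $M\ge2$, every $(0,M)$-minimal system in $L^2(K)$ has $D^+(\Lambda)\le|K|-cM^{-2}\log^{-3}M$, with an absolute constant $c>0$.*

*(c) For bounded $S$ and all large $M$ there is a $(0,M)$-complete system with $D^-(\Lambda)\le|S|+C_SM^{-2}$, where $\Lambda$ lies in a lattice depending only on $S$.*

Finally, we allow the norms to grow. Let $\mathcal M$ be a positive nondecreasing function. We call a system $(d,\mathcal M)$-minimal or $(d,\mathcal M)$-complete if the definitions hold with $M$ replaced by $\mathcal M(|\lambda|)$ or $\mathcal M(|x|)$, respectively. Put $N_R=\#(\Lambda\cap[-R,R])$.

**Theorem 5 (subexponential growth).** *Suppose that $\log\mathcal M(R)=o(R)$.*

*(a) If $S$ is compact and $E(\Lambda)$ is $(d,\mathcal M)$-minimal, then $(1-d^2)\limsup N_R/(2R)\le|S|$.*

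*(b) If $S$ is open and $E(\Lambda)$ is $(d,\mathcal M)$-complete, then $\liminf N_R/(2R)\ge(1-d^2)|S|$.*

Olevskii and Ulanovskii [OU, Theorem 2 and Remark 2] proved (a) for $\mathcal M(R)=Ce^{R^\beta}$ with $\beta<1$, and noted that non-quasianalytic growth suffices. They showed that (a) fails for exponential growth. They suggested that it fails for every quasianalytic growth and left this open. Theorem 5(a) gives a negative answer, since it allows the quasianalytic growth $e^{R/\log R}$.

## 2. Proof of the index formula

We sum one kernel in two ways. For frames, this method relates density to the canonical dual frame; see [BCHL], [BV1], and the related argument in [NO]. Regularization removes the frame hypothesis. We use Plancherel's theorem in the form
$$\int_{\mathbb R}\langle f,e_x\rangle\langle e_x,g\rangle\,dx=\langle f,g\rangle .$$
As in [N], it implies that a finite rank orthogonal projection $P$ on $L^2(S)$ satisfies
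$$\int_{\mathbb R}\|Pe_x\|_S^2\,dx=\operatorname{rank}P.\tag{7}$$

**Finite $\Lambda$.** For a bounded operator $A$ between Hilbert spaces,
$$\min_u\big(\|Au-v\|^2+t\|u\|^2\big)=t\langle(AA^*+t)^{-1}v,v\rangle .$$
The operator $T:\ell^2(\Lambda)\to L^2(S)$ has adjoint $T^*g=\hat g|_\Lambda$. Hence
$$\mu_t(\lambda)=t\langle(T^*T+t)^{-1}\delta_\lambda,\delta_\lambda\rangle,\qquad \kappa_t(x)=t\langle(TT^*+t)^{-1}e_x,e_x\rangle.\tag{8}$$

Let $U=T(T^*T+t)^{-1}$ and $u_\lambda=U\delta_\lambda$. Then $\|U\|^2\le\sup_{s\ge0}s/(s+t)^2=1/(4t)$. Put $w(x,\lambda)=\langle e_x,u_\lambda\rangle\langle e_\lambda,e_x\rangle$. By Plancherel's theorem and (8),
$$\int_{\mathbb R} w(x,\lambda)\,dx=\langle e_\lambda,u_\lambda\rangle=1-\mu_t(\lambda),\qquad
\sum_\lambda w(x,\lambda)=\langle TU^*e_x,e_x\rangle=|S|-\kappa_t(x).$$
The error in (3) is therefore
$$\mathcal E=\sum_{\lambda\in I}\int_{\mathbb R\setminus I}w(x,\lambda)\,dx-\sum_{\lambda\notin I}\int_Iw(x,\lambda)\,dx .$$

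Apply Cauchy–Schwarz on the set of pairs $(x,\lambda)$ with exactly one entry in $I$. We have
$$\int_{\mathbb R}|\langle e_x,u_\lambda\rangle|^2dx\le\frac1{4t},\qquad \sum_\lambda|\langle e_x,u_\lambda\rangle|^2=\|U^*e_x\|_2^2\le\frac{|S|}{4t}.$$
So the first factor of $w$ has squared norm at most $(N+|S|L)/(4t)$ on that set. The second factor has squared norm
$$\int|\hat{\mathbf 1}_S(y)|^2\,\#\big(\Lambda\cap(I\triangle(I-y))\big)\,dy\le2b\int|\hat{\mathbf 1}_S(y)|^2\big(1+\min(|y|,L)\big)\,dy .$$
This is $o(L)$ by dominated convergence. Since $N\le b(L+1)$, we get $\mathcal E=o(L)$ with the stated uniformity.

**Infinite $\Lambda$.** Fix $I$ and use the sets $\Lambda_n=\Lambda\cap[-n,n]$. Their functions $\kappa_t^{\Lambda_n}$ decrease to $\kappa_t$ by definition. The numbers $\mu_t^{\Lambda_n}(\lambda)$ increase and are at most $\mu_t(\lambda)$. The corresponding minimizers satisfy $\|g_n\|_S^2\le1/t$. Taking a weak limit point and using lower semicontinuity gives $\mu_t(\lambda)\le\lim\mu_t^{\Lambda_n}(\lambda)$. So the estimate for $\mathcal E$ passes to the limit. ∎

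We record a form of Landau's eigenvalue bound.

**Lemma 6.** *Let $|Y|<\infty$ and $\eta>0$. The Gram matrix of $E(\Lambda\cap I)$ in $L^2(Y)$ has at most $|Y|L+o(L)$ eigenvalues larger than $\eta$, uniformly in the position of $I$.*

*Proof.* We may assume $|Y|>0$. Apply (3) and (8) to $Y$ and $\Lambda\cap I$. The eigenvalues $s_i$ satisfy $\sum s_i/(s_i+t)\le|Y|L+o(L)$. At most $(1+t/\eta)(|Y|L+o(L))$ of them exceed $\eta$, and $t>0$ is arbitrary. ∎

## 3. Proof of Theorem 2

Write $D=D^-(\Lambda)$. The gain comes from the fact that $\kappa_t$ is small near $\Lambda$.

**General $S$.** Choose $r>0$ smaller than half the separation of $\Lambda$, such that $\|e_y-e_0\|_S^2\le d^2|S|/2$ for $|y|\le r$. Then $\kappa_t\le d^2|S|/2+t$ on the disjoint intervals $[\lambda-r,\lambda+r]$. Together with (4), this gives
$$\kappa_t(I)\le d^2|S|\big(L-r(N-2)\big)+t(1+M^2)L .$$
Insert this in (3), and let $L\to\infty$ and then $t\to0$. We obtain $D\ge(1-d^2)|S|+d^2|S|rD$. Thus $D>0$, and hence $D>(1-d^2)|S|$.

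**Bounded $S$.** Translating $S$ multiplies each exponential by a unimodular constant, so we may assume $S\subset[-\ell/2,\ell/2]$. We may also assume $D<|S|\le\ell$, since otherwise (5) is trivial.

The expression $\sigma(f)=\inf_a(\|f-Ta\|_S^2+t\|a\|_2^2)^{1/2}$ is a seminorm dominated by $\|f\|_S$. Put $u=d^2|S|+tM^2$. Then $\sigma(e_y)^2=\kappa_t(y)\le u$ for all $y$, and $\sigma(e_\lambda)^2\le t$ for $\lambda\in\Lambda$.

Fix $x$. By the Hahn–Banach theorem there is $g\in L^2(S)$ such that $F(y)=\langle e_y,g\rangle$ satisfies $|F(y)|\le\sigma(e_y)$ on $\mathbb R$ and $F(x)=\sigma(e_x)$. The function $F$ has exponential type at most $\pi\ell$. Bernstein's inequality gives $|F^{(k)}|\le(\pi\ell)^k\sqrt u$ on $\mathbb R$.

Fix a large $R$. Suppose that $x$ and $k\ge1$ points of $\Lambda$ lie in a closed interval of length $r\le R$. Lagrange interpolation of $\operatorname{Re}F$ at these $k$ points gives
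$$\sqrt{\kappa_t(x)}\le C_R\sqrt t+\sqrt u\,\frac{(\pi\ell r)^k}{k!},$$
where $C_R$ depends only on $R$ and the separation of $\Lambda$. Take $t$ so small that $t<u/7$ and $C_R\sqrt t\le(7^{-1/2}-e^{-1})\sqrt u$. Since $k!\ge e(k/e)^k$, we conclude that
$$\kappa_t(x)\ge u/7\ \Longrightarrow\ r\ge\frac{k}{e\pi\ell}.\tag{9}$$

The open set $\Omega=\{\kappa_t<u/7\}$ contains $\Lambda$. Let $n_R$ be the least number of points of $\Lambda$ in an open interval of length $R$, and let $Q$ be any such interval. We claim that $|\Omega\cap Q|\ge n_R/(e\pi\ell)$.

If $Q\subset\Omega$, this holds for large $R$ because $n_R/R\to D<\ell$. Otherwise every component of $\Omega\cap Q$ has an endpoint outside $\Omega$. The claim then follows by applying (9) to each component that meets $\Lambda$ and summing.

Since $7e\pi/6<10$, we get
$$\kappa_t(Q)\le u\Big(R-\tfrac67|\Omega\cap Q|\Big)\le u\Big(R-\frac{n_R}{10\ell}\Big).$$
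Cut a long interval into pieces of length $R$ and apply (3). This gives $D\ge|S|-u\big(1-n_R/(10\ell R)\big)$. Letting $t\to0$ and then $R\to\infty$ yields $D\ge|S|-d^2|S|\big(1-D/(10\ell)\big)$, which is (5). ∎

## 4. A geometric obstruction to critical density

Theorem 1 determines the difference $\mu_t(I)-\kappa_t(I)$. We now bound the sum from below in terms of the geometry of $S$. Relations between sets are understood modulo null sets.

A **switch** for $S$ is a triple $(h,A,B)$, with $h\in\mathbb R$ and $A,B$ measurable, such that
$$A\subset(S-h)\setminus S,\qquad B\subset S\setminus(S-h).$$
Thus translation by $h$ moves $A$ into $S$ and moves $B$ out of $S$. The **gain** of the switch is
$$|A|+|B|-|S\setminus(S-h)|.$$
A family of switches $(h_j,A_j,B_j)$, $1\le j\le J$, is **admissible** if

- the rectangles $A_j\times B_j$ are pairwise disjoint;
- the rectangles $(B_j+h_j)\times(A_j+h_j)$ are pairwise disjoint;
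- all the sets $A_j$ and $B_j+h_j$ lie in one interval $W$ of length $2$.

**Proposition 7.** *Suppose that $S$ has an admissible family of $J$ switches, each of gain at least $\gamma>0$. Then for every $\Lambda$ and for $t=2b/J$,*
$$\mu_t(I)+\kappa_t(I)\ge\gamma L/6-o(L),$$
*uniformly in the position of $I$.*

Comparing a polynomial on $S$ and on its translates is the idea of [KNO]. Functions vanishing on the overlap of two translates are used in [W]. Here we estimate the Hilbert–Schmidt norm of an extension operator. This needs no Riesz bound, and it requires disjointness only of rectangles in the plane.

*Proof.* Write $\mu=\mu_t(I)$ and $\kappa=\kappa_t(I)$, and fix $0<\varepsilon<1$. Let $\mathcal P$ be the $N$-dimensional space of functions $f=\sum_{\lambda\in\Lambda\cap I}a_\lambda e_\lambda$ on $\mathbb R$. The norm $\|f\|_*=\|a\|_2$ is translation invariant.

The Montgomery–Vaughan inequality [MV] states that $\|\sum a_\lambda e_\lambda\|_W^2\le(|W|+1)\|a\|_2^2$ when the frequencies are $1$-separated. Taking every $b$-th point splits $\Lambda\cap I$ into $b$ such sets. Therefore
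$$\|f\|_W^2\le3b\|f\|_*^2\qquad(f\in\mathcal P).\tag{10}$$

*Step 1: the extension kernel.* Choose a basis $\varphi_1,\dots,\varphi_N$ of $\mathcal P$ that is orthonormal in $L^2(S)$ and orthogonal for $\|\cdot\|_*$. Then $\|\varphi_i\|_*^2=1/s_i$, where the $s_i$ are the eigenvalues of the Gram matrix in $L^2(S)$.

Replacing $\Lambda$ by $\Lambda\cap I$ can only decrease $\mu_t(\lambda)$. So (8) gives $\sum t/(s_i+t)\le\mu$. Let $V=\operatorname{span}\{\varphi_i:s_i\ge t\}$. Then
$$\operatorname{codim}V\le2\mu,\qquad\sum_{s_i\ge t}\frac1{s_i}\le\frac{2\mu}t,\qquad\|f\|_S^2\ge t\|f\|_*^2\quad(f\in V).\tag{11}$$
Put $k(x,y)=\sum_{s_i\ge t}\varphi_i(x)\overline{\varphi_i(y)}$. For $f\in V$ and every $x\in\mathbb R$ we have $f(x)=\int_Sk(x,y)f(y)\,dy$. By (10) and (11),
$$H^2:=\|k\|^2_{W\times S}=\sum_{s_i\ge t}\|\varphi_i\|_W^2\le\frac{6b\mu}t=3J\mu.\tag{12}$$

*Step 2: concentrated functions.* Let $A\subset W$ and $B\subset S$. Suppose that $f_1,\dots,f_m\in V$ are orthonormal in $L^2(S)$, and that $\|f\|_{S\setminus B}\le\varepsilon\|f\|_S$ on their span.

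The quantity $(\sum_l|f_l(x)|^2)^{1/2}$ is the supremum of $|f(x)|$ over unit vectors $f$ of that span. By the reproducing formula, it is at most $\|k(x,\cdot)\|_B+\varepsilon\|k(x,\cdot)\|_S$. Taking norms in $L^2(A)$ gives
$$\sum_l\|f_l\|_A^2\le\big(\|k\|_{A\times B}+\varepsilon H\big)^2\le\|k\|^2_{A\times B}+3\varepsilon H^2.\tag{13}$$

*Step 3: one switch.* Let $(h,A,B)$ belong to the family, and put
$$Y=\big(S\cup(S-h)\big)\setminus(A\cup B).$$
The measure of $Y$ equals $|S|$ minus the gain, so $|Y|\le|S|-\gamma$. By Lemma 6 there is a subspace $Z\subset\mathcal P$, of codimension at most $(|S|-\gamma)L+o(L)$, on which $\|f\|_Y^2\le\varepsilon^2t\|f\|_*^2$. Define
$$\mathcal F=\{f\in Z\cap V:\ f(\cdot-h)\in V\}.$$
By (11) and (3),
$$\dim\mathcal F\ge N-(|S|-\gamma)L-4\mu-o(L)=\gamma L-3\mu-\kappa-o(L).\tag{14}$$

Both $S\setminus B$ and $(S-h)\setminus A$ lie in $Y$. Applying the last inequality of (11) to $f$ and to $f(\cdot-h)$, we get for $f\in\mathcal F$
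$$\|f\|_{S\setminus B}\le\varepsilon\|f\|_S,\qquad\|f\|_{(S-h)\setminus A}\le\varepsilon\|f\|_{S-h}.\tag{15}$$

Choose a basis $(f_l)$ of $\mathcal F$ that is orthonormal in $L^2(S)$ and orthogonal in $L^2(S-h)$. Put $r_l=\|f_l\|^2_{S-h}>0$. By (15),
$$\|f_l\|_A^2\ge(1-\varepsilon^2)r_l,\qquad\|f_l\|_B^2\ge1-\varepsilon^2 .$$

Apply (13) to the functions $f_l$ with the pair $(A,B)$. Apply it also to the functions $r_l^{-1/2}f_l(\cdot-h)$ with the pair $(B+h,A+h)$. The latter functions lie in $V$, are orthonormal in $L^2(S)$, and have the required concentration on $A+h$ by (15). Adding the two inequalities and using $r_l+1/r_l\ge2$, we obtain
$$2(1-\varepsilon^2)\dim\mathcal F\le\|k\|^2_{A\times B}+\|k\|^2_{(B+h)\times(A+h)}+6\varepsilon H^2.\tag{16}$$

*Step 4: summation.* Sum (16) over the $J$ switches. By admissibility, the right-hand sides add up to at most $(2+6J\varepsilon)H^2$. With (12) and (14), this gives
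$$(1-\varepsilon^2)\big(\gamma L-3\mu-\kappa-o(L)\big)\le3(1+3J\varepsilon)\mu .$$
Here $\mu$ and $\kappa$ are $O(L)$, the number $J$ is fixed, and $\varepsilon$ is arbitrary. Hence $6\mu+\kappa\ge\gamma L-o(L)$, which implies the claim. ∎

**Corollary 8.** *If, in addition, $J\gamma\ge96(1+|S|)bM^2$, then (6) holds with $\delta=\gamma/12$.*

*Proof.* Suppose the system is $(d,M)$-minimal, and put $D=D^+(\Lambda)$. Since $\gamma\le|S|$, we may assume $d^2<1/2$. Then $D\le2|S|$ by (1). By (3), $\mu+\kappa=2\mu+|S|L-N+o(L)$. So Proposition 7 and (4) give
$$\frac\gamma6\le|S|-(1-2d^2)D+\frac{8|S|bM^2}J .$$

Suppose the system is $(d,M)$-complete. Using $\mu+\kappa=2\kappa+N-|S|L+o(L)$, we get
$$\frac\gamma6\le D^-(\Lambda)-(1-2d^2)|S|+\frac{4bM^2}J .$$
In both cases the last term is at most $\gamma/12$. ∎

## 5. Proof of Theorem 3

We must find admissible families with $J\gamma$ arbitrarily large. The choice of $K$ was suggested by the "tribes" Boolean function of Ben-Or and Linial.

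**(a)** Put $q_i=1/(p_1\cdots p_i)$. Define the digits of $x\in\mathbb R$ by $x_i=\lfloor x/q_i\rfloor\bmod p_i$. On $[0,1)$ they are independent and uniformly distributed. Up to a countable set, $K$ consists of the points of $[0,1)$ with no zero digit.

Fix $n\ge1$. For integers $n<i\le2n$ and $1\le a\le p_n/2$, put $h=aq_i$ and
$$A=\{x\in[0,1):x_i=0,\ x_j\ne0\text{ for all }j\ne i\},\qquad B=\{x\in K:x_i=p_i-a\}.$$
Adding $h$ leaves the digits after the $i$-th unchanged and adds $a$ to the $i$-th digit, possibly with a carry. Thus $A+h=\{x\in K:x_i=a\}$, while every point of $B+h$ has $i$-th digit $0$. So $(h,A,B)$ is a switch for $K$, and $|A|=|B|=|K|/(p_i-1)$.

To compute the gain, let $x\in K$.

- If $x_i+a<p_i$, then $x+h\in K$.
- If $x_i+a=p_i$, then $x\in B$.
- For the remaining $a-1$ values of $x_i$, the new $i$-th digit is nonzero and there is a carry. Then $x+h\notin K$ exactly when $x_{i-1}=p_{i-1}-1$.

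The gain is therefore
$$\frac{|K|}{p_i-1}\Big(1-\frac{a-1}{p_{i-1}-1}\Big)\ \ge\ \gamma_n:=\frac{|K|}{2p_{2n}} .$$

The family is admissible. Indeed, let $(x,y)$ lie in $A\times B$ or in $(B+h)\times(A+h)$. In both cases $i$ is the position of the last zero digit of $x$. Then $a=p_i-y_i$ in the first case and $a=y_i$ in the second. So within each of the two families of rectangles, a point determines $(i,a)$. All the sets involved lie in $[0,2]$.

There are $J_n=n\lfloor p_n/2\rfloor$ switches. Since $p_{2n}/p_n$ is bounded, $J_n\gamma_n\ge c_0n$ for an absolute constant $c_0>0$. Corollary 8 applies with $n=\lceil CX\rceil$, for a suitable absolute constant $C$. It gives $\delta=\gamma_n/12\ge c/(X\log^2X)$.

**(b)** Let $\mathcal G_m$ be the class of sets that have an admissible family with $J\gamma>m$, where $\gamma$ is the least gain. By Corollary 8 and Baire's theorem, it suffices to show that $\mathcal G_m$ is open and dense for each $m\ge1$.

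*Openness.* Let $S\in\mathcal G_m$ and $|S\triangle S'|\le\varepsilon$. In each switch, replace $A$ by $A\cap((S'-h)\setminus S')$ and $B$ by $B\cap(S'\setminus(S'-h))$. This gives an admissible family for $S'$. Each of the three terms in the gain changes by at most $2\varepsilon$. So $S'\in\mathcal G_m$ when $\varepsilon$ is small.

*Density.* Consider the sets $S'=G\cup(v+sK)$, where $G$ is a finite union of bounded intervals, $0<s\le1$, and $[v,v+2]$ is disjoint from $G$. These sets are dense.

The switches of part (a) yield an admissible family $(sh,\,v+sA,\,v+sB)$ for $S'$. Since $h\le q_n\le2^{-n}$, we have $|G\setminus(G-sh)|\le C_G2^{-n}$. So each gain is at least $s\gamma_n-C_G2^{-n}$, which exceeds $s\gamma_n/2$ for large $n$. As $J_n\gamma_n\to\infty$, the set $S'$ lies in every $\mathcal G_m$. ∎

## 6. Proof of Theorem 4

**(a)** We use the classical Fekete–Auerbach device of maximizing a determinant. Put $\rho=1/M$ and $\theta=|S|-\rho^2>0$. A system is $(0,M)$-minimal exactly when each element has distance at least $\rho$ from the span of the others.

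Fix a positive integer $L$. For finite $\Gamma\subset[0,L]$ let
$$\Phi(\Gamma)=\rho^{-2\#\Gamma}\det\big(\langle e_\lambda,e_{\lambda'}\rangle\big)_{\lambda,\lambda'\in\Gamma},\qquad\Phi(\emptyset)=1 .$$
Adding a point $x$ multiplies $\Phi$ by $\rho^{-2}\operatorname{dist}(e_x,\operatorname{span}E(\Gamma))^2$.

Partition $[0,L]$ into finitely many intervals on each of which $\|e_x-e_y\|_S\le\rho/2$. Apart from the first point in each interval, every added point multiplies $\Phi$ by at most $1/4$. So $\Phi(\Gamma)\le C4^{-\#\Gamma}$ with $C$ independent of $\Gamma$. By compactness, $\Phi$ attains its maximum at some $\Gamma$.

Removing a point does not increase $\Phi$, so $E(\Gamma)$ is $(0,M)$-minimal. Adding a point does not increase $\Phi$ either. So the projection $P$ onto the span of $E(\Gamma)$ satisfies $\|Pe_x\|_S^2\ge\theta$ on $[0,L]$. By (7), $\#\Gamma\ge\theta L$.

Fix an integer $n>1/\theta$. We claim that for large $L$ there is an integer $v$ with
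$$\#(\Gamma\cap[v,v+r])\ge(\theta-1/n)r\qquad(r=1,\dots,n).$$
Otherwise, starting from $0$, we could cover $[0,L]$ by consecutive intervals that violate this bound and have total length at most $L+n$. That would give $\theta L\le(\theta-1/n)(L+n)$, which is false for large $L$.

Put $\Gamma_n=\Gamma-v$. These sets have a common separation constant, because $\|e_\lambda-e_{\lambda'}\|_S\ge\rho$ for distinct points. So a subsequence converges locally to a uniformly discrete set $\Lambda$.

The inequalities $\|e_\lambda-\sum_{\lambda'\ne\lambda}a_{\lambda'}e_{\lambda'}\|_S\ge\rho$, for finite sums, pass to the limit. Also $\#(\Lambda\cap[0,r])\ge\theta r$ for every positive integer $r$. Hence $E(\Lambda)$ is $(0,M)$-minimal and $D^+(\Lambda)\ge\theta$.

If $S\subset[0,1]$, the same proof works with integer frequencies only, using Parseval's identity $\sum_{j\in\mathbb Z}\|Pe_j\|_S^2=\operatorname{rank}P$ in place of (7). It then produces $\Lambda\subset\mathbb Z$.

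**(b)** By Theorem 3(a), it suffices to show that $b\le C\log M$. Suppose $b\ge2$, and take $b$ points of $\Lambda$ in an interval $[v,v+1)$. On $[0,1]$, each $e_{\lambda-v}$ is within $(2\pi)^{b-1}/(b-1)!$ of its Taylor polynomial of degree $b-2$. These $b$ polynomials satisfy a linear relation whose coefficients have $\max|a_\lambda|=1$. Hence
$$\frac1M\le\Big\|\sum a_\lambda e_\lambda\Big\|_K\le\frac{b(2\pi)^{b-1}}{(b-1)!}\le C2^{-b}.$$

**(c)** We use the duality argument of [N, §3]. After a dilation and a translation, $S\subset[1/4,3/4]$. By the integer version of (a), there is $\Gamma\subset\mathbb Z$ with $D^+(\Gamma)\ge1-|S|-M^{-2}$ such that $E(\Gamma)$ is $(0,M)$-minimal on $[0,1]\setminus S$. Let $g_j$, $j\in\Gamma$, be the corresponding functions, extended by zero.

Fix a smooth $\phi$ supported in $(0,1)$ with $\phi=1$ on $[1/4,3/4]$. For $x\in\mathbb R$ put
$$f_x=\phi e_x-\sum_{j\in\Gamma}\hat\phi(j-x)g_j ,$$
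where $\hat\phi$ is the Fourier transform on $\mathbb R$. Then $\|f_x\|_{[0,1]}\le CM$ and $f_x=e_x$ on $S$. The Fourier coefficients of $f_x$ vanish on $\Gamma$. So $E(\mathbb Z\setminus\Gamma)$ is $(0,CM)$-complete in $L^2(S)$, and
$$D^-(\mathbb Z\setminus\Gamma)=1-D^+(\Gamma)\le|S|+M^{-2}.$$
Replacing $M$ by $M/C$ and undoing the dilation finishes the proof. ∎

## 7. Proof of Theorem 5

The proof in [OU] uses one fixed cutoff function, which forces non-quasianalytic growth. We let the cutoff depend on $R$, using Ehrenpreis's construction. Below, $C,c>0$ do not depend on $R$.

Let $Q$ be a bounded interval and $0<\eta<1$, and put $Q'=Q+[-\eta,\eta]$. Let $m=\lfloor\eta^2R\rfloor$. Convolve the indicator of $Q+[-\eta/2,\eta/2]$ with $m$ copies of the uniform probability density on $[-\eta/(2m),\eta/(2m)]$. The resulting function $\psi_Q$ satisfies $\mathbf 1_Q\le\psi_Q\le\mathbf 1_{Q'}$. For large $R$, its Fourier transform on $\mathbb R$ satisfies
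$$|\hat\psi_Q(y)|\le|Q'|\Big(\frac{\eta R}{\pi|y|}\Big)^m\le\frac{Ce^{-cR}}{y^2}\qquad(|y|\ge\eta R).\tag{17}$$
For each $Q$, the letter $\nu$ ranges over $|Q'|^{-1}\mathbb Z$. Fix $\varepsilon>0$.

**(a)** Choose finitely many disjoint intervals $Q$ covering $S$, and $\eta$, so that $(1+\eta)\sum|Q'|\le|S|+\varepsilon$. Let $V\subset L^2(S)$ be spanned by the functions $\mathbf 1_Qe_\nu$ with $|\nu|\le(1+\eta)R$. Then $\dim V\le2R(|S|+\varepsilon)+O(1)$.

The Fourier coefficients of $\psi_Qe_\lambda$ on $Q'$ are $|Q'|^{-1}\hat\psi_Q(\nu-\lambda)$. So (17) gives $\operatorname{dist}(e_\lambda,V)\le Ce^{-cR}$ for $|\lambda|\le R$.

Consider the matrix $(\langle g_\lambda,P_Ve_{\lambda'}\rangle)$ indexed by $\Lambda\cap[-R,R]$. Its rank is at most $\dim V$. Its Hilbert–Schmidt distance from the identity is at most
$$d\sqrt{N_R}+CN_R\mathcal M(R)e^{-cR}=d\sqrt{N_R}+o(1).$$
The square of this distance is at least the dimension of the kernel. Hence $N_R-\dim V\le d^2N_R+o(R)$. Since $\varepsilon$ is arbitrary, (a) follows.

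**(b)** Choose finitely many intervals $Q$, and $\eta$, so that the $Q'$ are disjoint subsets of $S$ and $(1-\eta)\sum|Q|\ge|S|-\varepsilon$. Consider the $O(R)$ functions $|Q'|^{-1/2}\psi_Qe_\nu$ with $|\nu|\le(1-\eta)R$. Their synthesis operator is a contraction, and its squared Hilbert–Schmidt norm is at least $2R(|S|-\varepsilon)-O(1)$.

Let $V\subset L^2(S)$ be spanned by the left singular vectors with singular value at least $1/R$. Then $\dim V\ge2R(|S|-\varepsilon)-O(1)$. A unit vector $f\in V$ is a combination of the above functions with coefficient norm at most $R$. So (17) gives, with a smaller $c$,
$$|\hat f(y)|\le Ce^{-cR}/y^2\qquad(|y|\ge R).\tag{18}$$

Let $V_0$ consist of the $f\in V$ with $\hat f=0$ on $\Lambda\cap[-R,R]$, and let $P$ be the projection onto $V_0$. By (18), a unit vector $f\in V_0$ has $\|\hat f\|_{\ell^2(\Lambda)}\le Ce^{-cR}$. The completeness hypothesis then gives
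$$|\hat f(x)|\le d\sqrt{|S|}+C\mathcal M(R)e^{-cR}\qquad(|x|\le R).\tag{19}$$
Taking the supremum over such $f$ shows that $\|Pe_x\|_S$ obeys the bounds in (18) and (19). By (7),
$$\dim V-N_R\le\dim V_0\le2Rd^2|S|+o(R).$$
Since $\varepsilon$ is arbitrary, (b) follows. ∎
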